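\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[subsection]

\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\O{{\mathcal O}}
\def\U{{\mathcal U}}
\def\X{{\mathcal X}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cG{{\mathcal G}}
\def\cK{{\mathcal K}}
\def\fl{{\mathfrak l}}
\def\fm{{\mathfrak m}}
\def\sF{{\mathsf F}}
\def\sV{{\mathsf V}}
\def\bO{{\mathrm O}}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\KS}{KS}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\smax}{sl_{max}}

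\begin{document}
\title[Selmer groups of Frobenius twists]{The Selmer groups of Frobenius twists of abelian varieties over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every abelian variety over a global function field of characteristic $p$, we determine the orders of the $p^\nu$-Selmer groups of all its Frobenius twists, up to an error controlled by the genus and the conductor. We also decide when the twist shifts the elementary $\mu$-invariants by one.
\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be a global function field of characteristic $p$, with genus $g$ and constant field $\F_q$. For an abelian variety $A/K$, write $A^{(p^n)}$ for its base change under $x\mapsto x^{p^n}$. Tan \cite{tan23} measured the growth of the Selmer group from $A$ to $A^{(p)}$ when $A$ is ordinary, semi-stable and of dimension one. In this note we remove these three restrictions.

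\subsection{The main results}
For such an elliptic curve, with minimal discriminant $\Delta$, \cite[Proposition 1]{tan23} says that
\begin{equation}\label{e:tan}
\log_p|\Sel_p(A^{(p)}/K)|=\frac{(p-1)\deg\Delta}{12}\cdot\log_pq+\epsilon,
\end{equation}
with $-|\eth_0|\leq\epsilon\leq 2\hslash+1+|\eth_0|$. Here $\eth_0$ is a set of bad places, recalled below, and $\hslash$ is the $p$-rank of a class group of an extension of $K$ that varies with $A$.

From now on, $A/K$ is an \emph{arbitrary} abelian variety, of dimension $e$ and conductor $\mathfrak n$, with dual $A^t$. Put
$$\kappa:=1+g+\deg\mathfrak n.$$
Let $h(A)$ be the degree of the Hodge bundle of the N\'eron model, so that $h(A)=\deg\Delta/12$ if $e=1$, and let $\hat h(A)$ be the stable height (see \S\ref{su:not}). For a finite subgroup scheme $G$ of $A_{\bar K}$, set
$$\delta(G):=\hat h(A)-\hat h(A/G),\qquad \delta_\nu(A):=\max\{\delta(G)\mid p^\nu G=0\}.$$
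The maximum exists by Lemma \ref{l:max}.

\begin{theorem}\label{t:main}
There is a constant $\gamma$, depending only on $p$ and $e$, such that for all $\nu\geq1$ and $n\geq0$,
$$\bigl|\,\log_q|\Sel_{p^\nu}(A^{(p^n)}/K)|-p^n\delta_\nu(A)\,\bigr|\leq\gamma\cdot\nu\cdot\kappa.$$
If $n$ is large enough in terms of $A$ and $\nu$, or if $A$ is ordinary and $n\geq\nu$, this holds with a constant depending only on $e$.
\end{theorem}

\begin{proposition}\label{p:nef}
For $\nu\geq1$ we have $(1-p^{-\nu})\hat h(A)\leq\delta_\nu(A)\leq\hat h(A)$. The first inequality is an equality if and only if the Hodge bundles of $A$ and $A^t$, over a field of semi-stable reduction, are nef. This is the case if $A$ is ordinary.
\end{proposition}

Thus the main term of \eqref{e:tan} persists along the Frobenius tower exactly in the nef case. Moret-Bailly's supersingular surface has height $p-1$ and an isogeny of degree $p$ onto a surface of height $0$ (see \cite{mb81,glp}). For it, $\delta_1(A)=\hat h(A)$, the other extreme.

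The error in Theorem \ref{t:main} cannot be sublinear in $\nu$, as one sees when $A(K)$ is infinite. Nor can it be sublinear in $g$. Indeed, a constant supersingular elliptic curve has $\delta_1=0$, and its $p$-Selmer group contains the space of exact regular differentials. On the curve $y^p-y=x^N$, $p\nmid N$, the forms $x^idx$ with $0\leq pi\leq 2g-2$, $p\nmid i+1$, show that this space has dimension at least $(g-1)/p$. We do not know whether $\gamma$ can be taken independent of $p$ for all $n$.

For a single twist there is a more precise formula. Let $\sF:A\to A^{(p)}$ and $\sV:A^{(p)}\to A$ be the Frobenius and the Verschiebung, let $C_A:=\ker\sF$, and let $c_v$ denote Tamagawa numbers. Put
$$\tau_v:=\log_p\frac{c_v(A^{(p)})}{c_v(A)},\quad \tau:=\sum_v\tau_v,\quad \chi:=(h(A^{(p)})-h(A))\log_pq-\tau,$$
$$\rho:=\log_p|\Sel(C_A/K)|,\qquad\rho':=\log_p|\Sel(C_{A^t}/K)|,$$
$$s_\nu(A):=\log_p|\Sel_{p^\nu}(A/K)|-\log_p|A_{p^\nu}(K)|.$$
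For a semi-stable elliptic curve, $\tau_v=1$ at split multiplicative places and, if $p=2$, at non-split ones with $\ord_v\Delta$ odd. Elsewhere $\tau_v=0$. The places with $\tau_v=1$ form Tan's set $\eth_0$.

\begin{theorem}\label{t:one}
For every $\nu\geq0$,
$$s_{\nu+1}(A^{(p)})=s_\nu(A)+\chi+\epsilon_\nu,\qquad 0\leq\epsilon_\nu\leq\rho+\rho',$$
and $\epsilon_0\geq\max\{\rho,\rho'\}$. If $A$ is ordinary and semi-stable, then $\rho$ and $\rho'$ are at most $eg+\tau$, and hence
\begin{equation}\label{e:sharp}
-\tau\leq\log_p|\Sel_p(A^{(p)}/K)|-(p-1)h(A)\log_pq\leq e(2g+1)+\tau.
\end{equation}
If moreover $e=1$ and $p\deg\Delta/12>2g-2+\deg\eth_0$, then every $\epsilon_\nu$ is zero.
\end{theorem}

So $\hslash$ may be replaced by $g$ in \eqref{e:tan}. Inserting instead the bound $\rho\leq\hslash+|\eth_0|$ of \cite[Proposition 3.2.6]{tan23} recovers the estimates of \cite[Propositions 1, 2]{tan23}. Both ends of \eqref{e:sharp} occur. The lower one is attained by every non-isotrivial semi-stable elliptic curve over $\F_q(t)$ with $p\geq13$, since the Igusa curve then has positive genus and there is no rational $p$-torsion. The upper one is attained by a constant $A$ with $A_p\simeq(\Z/p\Z\times\mu_p)^e$, if the Jacobian of $K$ has $p^g$ rational $p$-torsion points.

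Next, let $L/K$ be a $\Z_p^d$-extension whose ramification locus $\Sigma$ is a finite set of ordinary places of $A$. Let $\Lambda$ be its Iwasawa algebra and $R:=\Lambda_{(p)}$. Let $X$ and $X^{(p)}$ be the Pontryagin duals of $\Sel_{p^\infty}(A/L)$ and $\Sel_{p^\infty}(A^{(p)}/L)$. They are finitely generated (Lemma \ref{l:control}), and we do not assume that they are torsion. For a finitely generated $\Lambda$-module $Z$, write
$$Z\otimes_\Lambda R\simeq\bigoplus_iR/(p^{\alpha_i}),\qquad\ell_\nu(Z):=\sum_i\min\{\alpha_i,\nu\},$$
where $1\leq\alpha_i\leq\infty$ and $p^\infty:=0$. We call the $\alpha_i$ the exponents of $Z$. If $Z$ is torsion, the $p^{\alpha_i}$ are its elementary $\mu$-invariants, $\ell_1(Z)$ is its $\mu$-rank, and $\mu(Z)=\sum\alpha_i$.

Let $\eth_1$ be the set of places with $\tau_v\neq0$ that split completely in $L$. Put
$$m:=\ell_1(X^{(p)}),\qquad\chi_L:=(h(A^{(p)})-h(A))\log_pq-\sum_{v\in\eth_1}\tau_v,$$
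and let $\rho_L$, $\rho'_L$ be the $\Lambda/(p)$-coranks of $\Sel(C_A/L)$, $\Sel(C_{A^t}/L)$. Write $K_p^{(\infty)}$ for the constant $\Z_p$-extension of $K$.

\begin{theorem}\label{t:mu}
\begin{enumerate}
\item[(a)] We have $m\geq\chi_L+\max\{\rho_L,\rho'_L\}$ and, for all $\nu\geq0$,
$$0\leq\ell_{\nu+1}(X^{(p)})-\ell_\nu(X)-\chi_L\leq\rho_L+\rho'_L.$$
If $X$ is torsion, then $\mu(X^{(p)})=\mu(X)+\chi_L$.
\item[(b)] Consider the conditions
\begin{enumerate}
\item[(i)] $\rho_L=\rho'_L=0$;
\item[(ii)] $m=\chi_L$;
\item[(iii)] the exponents of $X$ are the non-zero numbers among the $\alpha_i-1$, where the $\alpha_i$ are the exponents of $X^{(p)}$.
\end{enumerate}
Then {\rm(i)} and {\rm(ii)} are equivalent and imply {\rm(iii)}. If $X$ is torsion, all three are equivalent.
\item[(c)] These conditions hold if $A$ is ordinary and $L\supset K_p^{(\infty)}$. They also hold if $A$ is an ordinary semi-stable elliptic curve with
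$$p\deg\Delta/12>2g-2+\deg\Sigma+\deg\eth_1.$$
\item[(d)] If $L=K_p^{(\infty)}$, then $|\ell_\nu(X)-\delta_\nu(A)\log_pq|\leq\gamma\nu\kappa\log_pq$ for every $A$.
\end{enumerate}
\end{theorem}

For ordinary semi-stable elliptic curves, \cite[Propositions 4, 5]{tan23} give (ii) and (iii) under two assumptions: $\eth_1=\emptyset$, and $p$ does not divide a certain Stickelberger element $\Theta_L$. Fix $L/K$. By (c), the second assumption is unnecessary once $\deg\Delta$ is large, hence for all but finitely many such curves. If $p\geq13$, the same is true of both assumptions, because $\deg\eth_1\leq\deg\Delta$. One might hope to delete the assumption on $\Theta_L$ altogether, but exceptions exist in every characteristic.

\begin{theorem}\label{t:ex}
For every $p$ and every $r\geq1$, there are a field $K$, a non-isotrivial semi-stable elliptic curve $A/K$, and a $\Z_p$-extension $L/K$ ramified only at finitely many good ordinary places, such that $\eth_1=\emptyset$, $X$ is torsion, and
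$$m\geq\frac{(p-1)\deg\Delta}{12}\cdot\log_pq+r.$$
In particular, {\rm(ii)} and {\rm(iii)} both fail.
\end{theorem}

For $L=K_p^{(\infty)}$, the total $\mu$-invariant is studied in \cite{llstt}, and its change under any isogeny is computed by Ghosh, Ray and Suzuki \cite{grs}. Their result covers that case of the last assertion of Theorem \ref{t:mu}(a).

\subsection{Notation}\label{su:not}
Let $\X/\F_q$ be the complete smooth curve with function field $K$, and let $\Fr$ be its absolute Frobenius. At a place $v$ we have $K_v$, $\O_v$, $\fm_v$, $\F_v$ and $q_v=|\F_v|$. N\'eron models are denoted $\cA$, $\cB$, and their identity components $\cA^0$, $\cB^0$. A place is \emph{ordinary} if the fibre of $\cA^0$ is an extension of an ordinary abelian variety by a torus.

Degrees on a curve are taken over its own constant field, and $\smax(W)$ is the largest slope of a non-zero subsheaf of a vector bundle $W$. If $B/\bar K$ has a semi-stable model over a finite extension $K'/K$, then
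$$\hat h(B):=h(B/K')/[K'\bar\F_q:K\bar\F_q].$$
This is well defined and non-negative \cite[XI]{mb85}, and $\hat h(B^{(p)})=p\hat h(B)$.

A \emph{subgroup} is a finite subgroup scheme of $p$-power order of a specified abelian variety, defined over $\bar K$. A \emph{$K$-subgroup} is one defined over $K$. If $G$ is the kernel of $\phi:A\to B$, its Cartier dual is viewed as the subgroup $G^D=\ker\phi^t$ of $B^t$, and for $G\subset H\subset A$ we view $H/G$ in $B$. We put
$$\delta^+(G):=\sup\{\delta(H)\mid H\subset G\}\geq0,$$
the supremum being over subgroups defined over $\bar K$.

Cohomology is flat or Galois cohomology, and $^\vee$ is the Pontryagin dual. For a $K$-subgroup $G=\ker\phi$, let $\cK_v(G):=B(K_v)/\phi A(K_v)\subset\coh^1(K_v,G)$. Then $\Sel(G/K)$ consists of the classes in $\coh^1(K,G)$ lying in every $\cK_v(G)$. We write $\Sel_{p^\nu}(A/K)=\Sel(A_{p^\nu}/K)$ and
$$s(G):=\log_p|\Sel(G/K)|-\log_p|G(K)|.$$

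\subsection{The proofs}
To prove Theorem \ref{t:main}, we cut $A_{p^\nu}$ at a $K$-subgroup $G$ with $\delta(G)$ maximal. Duality gives $\Sel(G/K)$ the expected order, provided that the Selmer group of $G^D$ is small (\S\ref{su:pt}, based on \cite{grs}). In \S\ref{su:cond} we show that subgroups with small $\delta^+$ have small Selmer groups. In \S\ref{su:desc} a Kodaira--Spencer argument, in the spirit of Szpiro's, shows that $\delta^+$ is almost attained over $K$. Hence \S\ref{su:cond} applies to $G^D$ and to $A_{p^\nu}/G$. The local estimates are collected in \S\ref{s:loc}.

The function $\delta$ plays the role of the degree in Fargues' Harder--Narasimhan theory \cite{far}. Its supermodularity is the parallelogram inequality, due to R\'emond over number fields and to Griffon, Le Fourn and Pazuki \cite{glp} over function fields. Describing Frobenius descent by differentials goes back to \cite{am,vol,ulm}. Its combination with the slopes of the Hodge bundle is due to R\"ossler \cite{ros} and Yuan \cite{yuan}.

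Theorem \ref{t:one} is proved in \S\ref{su:one}. Theorem \ref{t:mu} follows in \S\ref{su:mu} by counting over the layers of $L/K$, as in \cite{tan23}. Theorem \ref{t:ex}, proved in \S\ref{su:ex}, uses Iwasawa's device of ramifying places that split in the tower (see \cite{gk,ttt}).

\section{Local fields}\label{s:loc}
At a semi-stable place, the group of components is generated by $e$ elements, the formation of $\cA^0$ commutes with base change, and isogenies extend to faithfully flat quasi-finite maps of identity components \cite[\S7.3, \S7.4]{blr}, \cite[III.8]{fc}.

\subsection{Semi-stable places}

\begin{lemma}\label{l:ss}
Suppose $A$ is semi-stable at $v$. Let $G\subset C_A$ be a $K$-subgroup and $B=A/G$. The closure $\cG$ of $G$ in $\cA^0$ is finite flat over $\O_v$, and $\cK_v(G)$ contains $\coh^1(\O_v,\cG)$ with index $c_v(B)/c_v(A)\leq p^e$. If $v$ is ordinary, then $\coh^1(\O_v,\cG)$ has index at most $p^e$ in $\coh^1(K_v,G)$.
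\end{lemma}
\begin{proof}
The group $\cG$ is closed in the kernel of Frobenius on $\cA^0$, hence finite, and it is the kernel of $\phi:\cA^0\to\cB^0$. By Lang's theorem, $\coh^1(\O_v,\cG)=\cB^0(\O_v)/\phi\cA^0(\O_v)$. Since $\phi$ is finite, a point of $A(K_v)$ mapping into $\cB^0(\O_v)$ lies in $\cA^0(\O_v)$. So $\phi$ is injective on the groups of rational components. By the snake lemma its cokernel there is $\cK_v(G)/\coh^1(\O_v,\cG)$. This cokernel is killed by $p$ and generated by $e$ elements.

If $v$ is ordinary, then $\cG\simeq\mu_p^r$, $r\leq e$, over an unramified Galois extension. As $\cG$ has no non-zero points over reduced rings, both cohomology groups are the Galois invariants of their analogues over that extension. The valuation therefore embeds their quotient in $(\Z/p\Z)^r$.
\end{proof}

\subsection{Ordinary places}
The next lemma is a variant of the local bounds in \cite{tan10}.

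\begin{lemma}\label{l:ord}
Suppose $v$ is ordinary, and let $F/K_v$ be a Galois extension whose group is topologically generated by $d$ elements. Then
$$|\coh^1(F/K_v,A(F))[p^\nu]|\leq p^{\nu e(d+3)}.$$
\end{lemma}
\begin{proof}
We may assume that $F/K_v$ is finite and $\nu=1$. Let $H(A)$ be the kernel of $\coh^1(K_v,A)\to\coh^1(F,A)$. Since $p=\sV\sF$,
$$|H(A)[p]|\leq|H(A)[\sF]|\cdot|H(A^{(p)})[\sV]|.$$
The group $H(A)[\sF]$ embeds in $\coh^1(K_v,C_A)/\cK_v(C_A)$, which has order at most $p^e$ by Lemma \ref{l:ss}.

Put $E=\ker\sV$. The group $H(A^{(p)})[\sV]$ is a quotient of the group $Z$ of classes in $\coh^1(K_v,E)$ that restrict into $A(F)/\sV A^{(p)}(F)$. On identity components $\sV$ is \'etale and surjective. So the points of $\cA^0(\O_F)$ become divisible by $\sV$ over the maximal unramified extension $F^{ur}$. Thus a subgroup of index at most $p^e$ of $Z$ lies in $\coh^1(F^{ur}/K_v,E(F^{ur}))$. The latter has order at most $p^{e(d+1)}$, because $\Gal(F^{ur}/K_v)$ has $d+1$ generators.
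\end{proof}

\subsection{Unstable places}
Let $K'_w/K_v$ be a finite Galois extension over which $A$ is semi-stable, with N\'eron model $\cA'$. Let $\fm_w^b$ be the different.

\begin{lemma}\label{l:unst}
\begin{enumerate}
\item[(a)] We have $\fm_w^b\Lie\cA'\subset\O_w\otimes\Lie\cA\subset\Lie\cA'$.
\item[(b)] If $A\to B$ is an isogeny over $K_v$ with kernel killed by $p^\nu$, then
$$|\log_{q_w}(c_v(B)/c_v(A))|\leq e(\nu+2b+3).$$
\end{enumerate}
\end{lemma}
\begin{proof}
Put $M=\Lie\cA'$. The N\'eron mapping property gives the second inclusion in (a). It also extends the norm to a homomorphism $\Nm:\mathrm{Res}_{\O_w/\O_v}\cA'\to\cA$. Taking differentials, we get $\Tr M\subset\Lie\cA$. Let $(\theta_i)$ be an $\O_v$-basis of $\O_w$. Its dual basis $(\theta_i^*)$ lies in $\fm_w^{-b}$, and $x=\sum\theta_i^*\Tr(\theta_ix)$ for $x\in M$. This proves (a).

Put $A^\circ=A(K_v)\cap\cA'^0(\O_w)$, so that
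$$c_v(A)=[A(K_v):A^\circ]\cdot[A^\circ:\cA^0(\O_v)].$$
The groups $A(K_v)/A^\circ$ and $B(K_v)/B^\circ$ are generated by $e$ elements, and each maps to the other with kernel killed by $p^\nu$. Their orders thus differ by a factor of at most $p^{e\nu}$. It remains to show that $[A^\circ:\cA^0(\O_v)]\leq q_w^{e(2b+3)}$, since the same will hold for $B$.

Let $U_j\subset\cA'(\O_w)$ be the kernel of reduction modulo $\fm_w^j$. Then $U_j/U_{2j}\simeq\fm_w^jM/\fm_w^{2j}M$ as Galois modules. The Weil restriction of $\cA'^0$ has connected fibres, so $\Nm(U_1)\subset\cA^0(\O_v)$. Choose $\theta\in\fm_w^{-b}$ of trace $1$.

Let $j>2b$, and let $P\in U_j\cap A(K_v)$ be represented by $x\in\fm_w^jM$. Since $x$ is invariant modulo $\fm_w^{2j}M$, we have $\Tr(\theta x)\equiv x$ modulo $\fm_w^{2j-b}M$. If $Q\in U_{j-b}$ represents $\theta x$, it follows that $P-\Nm(Q)\in U_{2j-2b}\subset U_{j+1}$. As $\cA^0(\O_v)$ is open in $A(K_v)$, iteration gives $U_{2b+1}\cap A(K_v)\subset\cA^0(\O_v)$. The index in question is therefore at most $|\cA'^0(\F_w)|\cdot q_w^{2be}\leq q_w^{e(2b+3)}$.
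\end{proof}

\section{Global fields}
We use two facts about a finite flat commutative group scheme $\cG$ over a dense open $\U\subset\X$, with generic fibre $G$. First, $\coh^1(\U,\cG)$ is the subgroup of $\coh^1(K,G)$ of classes lying in $\coh^1(\O_v,\cG)$ for all $v\in\U$ \cite[\S4]{ces16}. Second, if $\cG$ is killed by Frobenius, there is an injection
\begin{equation}\label{e:am}
\coh^1(\U,\cG)\hookrightarrow\coh^0(\U,\Fr^*\Lie\cG\otimes\Omega^1).
\end{equation}
It is functorial, compatible with \'etale base change, and equal to $d\log$ for $\mu_p$ (\cite[\S2]{am}, \cite[III.5.6]{mil}).

\subsection{Poitou--Tate duality}\label{su:pt}
Let $G\subset A$ be a $K$-subgroup, let $f$ be a $K$-isogeny with source $A$, and put $G_1=G\cap\ker f$. The definitions give an exact sequence
\begin{multline*}
0\to G_1(K)\to G(K)\to (fG)(K)\\
\to\Sel(G_1/K)\to\Sel(G/K)\to\Sel(fG/K).
\end{multline*}
Hence
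\begin{gather}
|\Sel(G/K)|\leq|\Sel(G_1/K)|\cdot|\Sel(fG/K)|,\label{e:dev}\\
s(G_1)-\log_p|(fG)(K)|\leq s(G)\leq s(G_1)+s(fG).\label{e:dev2}
\end{gather}

The following formula of Cassels' type underlies the isogeny invariance of the Birch and Swinnerton-Dyer formula in \cite{grs}. We derive it from their Euler characteristic formula, without any finiteness assumption on Tate--Shafarevich groups.

\begin{lemma}\label{l:euler}
If $G$ is the kernel of a $K$-isogeny $\phi:A\to B$, then
$$s(G)-s(G^D)=(h(A)-h(B))\log_pq+\sum_v\log_p\frac{c_v(B)}{c_v(A)}.$$
\end{lemma}
\begin{proof}
Let $\cG$ be the closure of $G$ in $\cA^0$. The quotient $\cB'=\cA^0/\cG$ is a smooth separated model of $B$ with connected fibres (see \cite[\S5]{grs}). By \cite[Theorem 1.2]{grs}, the Euler characteristic of a separated quasi-finite flat group scheme on $\X$ is $q$ raised to the degree of its Lie complex. Thus
\begin{equation}\label{e:grs}
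\prod_i|\coh^i(\X,\cG)|^{(-1)^i}=q^{\deg\Lie\cA-\deg\Lie\cB'}.
\end{equation}
By Lang's theorem, $\coh^1(\O_v,\cG)=\cB'(\O_v)/\phi\cA^0(\O_v)$ and the higher groups vanish.

Let $T$ be a non-empty finite set containing the bad places, and write $\coh^i_c=\coh^i_c(\X\setminus T,\cG)$. This group is dual to $\coh^{3-i}(\X\setminus T,\cG^D)$ (\cite[III.8.2]{mil}, \cite{dh}). Also, $\cK_v(G)$ and $\cK_v(G^D)$ are exact annihilators, by \cite[III.7.8]{mil}. With sums over $v\in T$, the sequences for compact supports \cite[III.0.4]{mil} therefore give $\coh^3(\X,\cG)=G^D(K)^\vee$ and the exact sequences
\begin{multline*}
0\to\cG(\X)\to\bigoplus\cG(\O_v)\to\coh^1_c\to\coh^1(\X,\cG)\\
\to\bigoplus\coh^1(\O_v,\cG)\to\coh^2_c\to\coh^2(\X,\cG)\to0,
\end{multline*}
\begin{multline*}
0\to G(K)\to\bigoplus G(K_v)\to\coh^1_c\to\Sel(G/K)\\
\to\bigoplus\cK_v(G)\to\coh^2_c\to\Sel(G^D/K)^\vee\to0.
\end{multline*}
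The first map to $\coh^2_c$ factors through the second by the natural maps $\beta_v:\coh^1(\O_v,\cG)\to\cK_v(G)$. Counting orders, we see that $p^{s(G^D)-s(G)}$ equals the number \eqref{e:grs} multiplied by
$$\prod_{v\in T}\frac{|G(K_v)|\cdot|\ker\beta_v|}{|\cG(\O_v)|\cdot|\coker\beta_v|}=\prod_{v\in T}\frac{c_v(A)}{[B(K_v):\cB'(\O_v)]},$$
where the equality is the snake lemma.

Finally, $|\cB'(\F_v)|=|\cA^0(\F_v)|$ by Lang's theorem, and $|\cA^0(\F_v)|=|\cB^0(\F_v)|$ because $A$ and $B$ have the same local $L$-factor. Comparing Haar measures, we find that $[B(K_v):\cB'(\O_v)]$ is $c_v(B)$ times the index of $\Lie\cB'$ in $\Lie\cB$ at $v$. The product of the latter indices is $q^{\deg\Lie\cB-\deg\Lie\cB'}$, and the lemma follows.
\end{proof}

\subsection{The height}
Clearly $\delta(H)=\delta(G)+\delta(H/G)$ for $G\subset H$, and $\delta(G^{(p)})=p\,\delta(G)$. Since $G\mapsto G^{(p)}$ is a bijection on subgroups over $\bar K$, we also have $\delta^+(G^{(p)})=p\,\delta^+(G)$. Part (b) below is \cite[Theorem B]{glp}; Lemma \ref{l:euler} gives a short proof of it.

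\begin{lemma}\label{l:par}
For subgroups $G$, $H$ of $A$, the following hold.
\begin{enumerate}
\item[(a)] $\delta(G^D)=-\delta(G)$. In particular, $\hat h(A^t)=\hat h(A)$.
\item[(b)] $\delta(G)+\delta(H)\leq\delta(G\cap H)+\delta(G+H)$.
\item[(c)] If $G$ is of multiplicative type, then $\delta^+(G)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Enlarge $K$ so that $A$ is semi-stable and $G$, $H$ are $K$-subgroups. Over the fields $K\F_{q^j}$, the Tamagawa term in Lemma \ref{l:euler} is bounded. So $\delta(G)$ is the limit of $(s(G)-s(G^D))/(j\log_pq)$, computed over these fields. This gives (a), the second assertion being the case $G=C_A$.

For (b) we may divide by $G\cap H$ and assume that it is zero. Then $A\to A/H$ maps $G$ isomorphically onto $G'=(G+H)/H$, and the dual of $A/G\to A/(G+H)$ maps $G'^D$ isomorphically onto $G^D$. These maps induce injections of Selmer groups. So $s(G)\leq s(G')$ and $s(G'^D)\leq s(G^D)$ over every $K\F_{q^j}$. Hence $\delta(G)\leq\delta(G')=\delta(G+H)-\delta(H)$.

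An \'etale isogeny is injective on Lie algebras, so its kernel has $\delta\geq0$. Now (c) follows from (a).
\end{proof}

The next proof is modelled on Langer's argument for vector bundles \cite[\S2]{lan}.

\begin{lemma}\label{l:max}
For a $K$-subgroup $N$, the supremum $\delta^+(N)$ is attained by a subgroup defined over the perfect closure $K^{\mathrm{perf}}$.
\end{lemma}
\begin{proof}
Put $\delta^+=\delta^+(N)\leq\hat h(A)$. Let $r$ be the largest integer such that $\delta^+$ is the supremum of $\delta$ on the subgroups of $N$ of order $r$. Choose $\eta>0$ such that those of larger order have $\delta<\delta^+-2\eta$. If $G$ and $H$ have order $r$ and $\delta>\delta^+-\eta$, then $\delta(G+H)>\delta^+-2\eta$ by Lemma \ref{l:par}(b), so $G=H$. This unique subgroup attains $\delta^+$ and is fixed by $\Gal(\bar K/K^{\mathrm{perf}})$.
\end{proof}

Suppose $A/K$ is semi-stable. For a $K$-subgroup $G$, let $\fl(G)$ be the saturated subbundle of $\Lie\cA$ with generic fibre $\Lie G$. The $K$-subgroups $G$ of $C_A$ correspond to the $p$-Lie subalgebras of $\Lie A$. For these, by \cite[Theorem 2.9]{yuan} (see also \cite[\S4]{glp}),
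\begin{equation}\label{e:yuan}
\delta(G)=(p-1)\deg\fl(G).
\end{equation}

\begin{lemma}\label{l:slope}
In this situation, for a non-zero $K$-subgroup $G\subset C_A$ and $n\geq0$,
$$\smax(\Fr^{n*}\fl(G))\leq p^n\delta^+(G)/(p-1).$$
\end{lemma}
\begin{proof}
We argue as in \cite{ros}. The left side divided by $p^n$ is non-decreasing in $n$, so we may take $n$ large. By \cite[Theorem 2.7]{lan}, the first Harder--Narasimhan step $W$ of $\Fr^{n*}\fl(G)=\fl(G^{(p^n)})$ then has semistable Frobenius pull-backs. We may assume that its slope is positive. The $p$-power map $\Fr^*W\to\fl(G^{(p^n)})$ then vanishes, by comparison of slopes. So $W=\fl(H)$ for a subgroup $H\subset G^{(p^n)}$, and \eqref{e:yuan} gives $(p-1)\deg W\leq p^n\delta^+(G)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:nef}]
The upper bound holds because $\hat h\geq0$. Write $A=B^{(p^\nu)}$ over $\bar K$, and let $E$ be the kernel of $\sV^\nu:A\to B$. Then $\delta(E)=(1-p^{-\nu})\hat h(A)$, which gives the lower bound.

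By Lemma \ref{l:par}(b), $\delta(E)=\delta_\nu(A)$ if and only if no subgroup of $A_{p^\nu}$ containing $E$, or contained in $E$, has larger $\delta$. By Lemma \ref{l:par}(a), this means that $\delta^+$ vanishes on $A_{p^\nu}/E=B[\sF^\nu]$ and on $E^D=B^t[\sF^\nu]$. Lemma \ref{l:par}(b) also gives $\delta(G)\leq\delta(G\cap C_B)+\delta(\sF G)$ for $G\subset B$. By induction on $\nu$, the condition is therefore equivalent to $\delta^+(C_B)=\delta^+(C_{B^t})=0$. For ordinary $A$, this holds by Lemma \ref{l:par}(c).

Now apply \eqref{e:yuan} and Lemma \ref{l:slope} over the finite extensions of a field of semi-stable reduction. They show that $\delta^+(C_B)=0$ if and only if no finite pull-back of $\Lie\cB$ has a subbundle of positive degree. This says that the Hodge bundle of $B$ is nef, and nefness is unaffected by Frobenius pull-back.
\end{proof}

\subsection{The conductor}\label{su:cond}
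Here and in \S\ref{su:desc}, the constant in $\bO(\cdot)$ depends only on $e$, and that in $\bO_p(\cdot)$ only on $e$ and $p$. The number $\kappa$ is an isogeny invariant, so the results apply uniformly to all quotients, duals and twists of $A$ that occur.

Choose $l\in\{3,5\}$ different from $p$. Put $K'=K(A_l)$, with curve $\X'$, and let $S'$ be the set of its places above the bad places of $A/K$. Then $[K':K]=\bO(1)$, the extension is unramified outside $S'$, and $A/K'$ is semi-stable by Raynaud's criterion.

At a bad place $v$, let $u$ be the last upper ramification break of $K'/K$, with $u=0$ if there is no wild ramification. The different has $v$-adic valuation at most $1+u$. Since $A_l$ is a faithful module, its Swan conductor is at least $u$. The tame part of the conductor is at least $1$, so $1+u\leq\ord_v\mathfrak n$. Hence the degree of the different, the genus of $\X'$ and $\deg S'$ are all $\bO(\kappa)$.

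By Lemma \ref{l:unst}(a), $h-\hat h=\bO(\kappa)$ on the isogeny class of $A$. Lemmas \ref{l:unst}(b) and \ref{l:euler} now give, for every $K$-subgroup $G\subset A_{p^\nu}$,
\begin{equation}\label{e:approx}
\log_q|\Sel(G/K)|=\log_q|\Sel(G^D/K)|+\delta(G)+\bO(\nu\kappa).
\end{equation}

\begin{lemma}\label{l:cliff}
If $W$ is a vector bundle of rank $r$ on $\X$ with $\smax(W)\leq a$, where $a\geq0$, then $\dim_{\F_q}\coh^0(\X,W\otimes\Omega^1)\leq r(g+a)$.
\end{lemma}
\begin{proof}
If $\coh^1(\X,W\otimes\Omega^1)=0$, the dimension is $\deg W+r(g-1)$. Otherwise Serre duality gives a non-zero map $W\to\O_\X$. Its image contributes at most $g$, and we apply induction to its kernel.
\end{proof}

\begin{lemma}\label{l:small}
For every $K$-subgroup $G\subset A_p$,
$$\log_q|\Sel(G/K)|=\bO(\kappa+p^{2e}\delta^+(G)).$$
\end{lemma}
\begin{proof}
Suppose first that $G\subset C_A$. Since $G(K')=0$, the group $\Sel(G/K)$ embeds in $\Sel(G/K')$. By Lemma \ref{l:ss}, the latter contains $\coh^1(\X',\cG)$ with index at most $p^{e|S'|}$. Applying \eqref{e:am}, Lemma \ref{l:slope} with $n=1$, and Lemma \ref{l:cliff} on $\X'$, we get
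\begin{equation}\label{e:ht1}
\log_q|\Sel(G/K)|=\bO(\kappa+\delta^+(G)).
\end{equation}
If $G$ is \'etale, then $G^D$ is of multiplicative type and killed by Frobenius. So \eqref{e:ht1} for $G^D$, Lemma \ref{l:par}(c) and \eqref{e:approx} show that \eqref{e:ht1} holds for $G$ too.

In general, put $G_i=\sF^iG$. Then $G_i\subset G^{(p^i)}$, so $\delta^+(G_i)\leq p^i\delta^+(G)$. Since $|G|\leq p^{2e}$, the group $G_{2e}$ is \'etale. By \eqref{e:dev},
$$|\Sel(G/K)|\leq|\Sel(G_{2e}/K)|\cdot\prod_{i=0}^{2e-1}|\Sel(G_i[\sF]/K)|,$$
and \eqref{e:ht1} applies to each factor.
\end{proof}

\subsection{Inseparable descent}\label{su:desc}
The Kodaira--Spencer class of an abelian variety $B/K$ is an element
$$\KS(B)\in\Lie B^t\otimes\Lie B\otimes\Omega^1_K.$$
It vanishes for Frobenius twists. For a homomorphism $f:B_1\to B_2$, it satisfies $(1\otimes df)\KS(B_1)=(df^t\otimes1)\KS(B_2)$. If $B$ is semi-stable, it is regular with respect to $\Lie\cB^t\otimes\Lie\cB$, except for logarithmic poles at the bad places \cite[III.9]{fc}. (Zarhin's trick reduces this to the principally polarized case.)

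\begin{lemma}\label{l:ks}
If $H$ is a $K$-subgroup of $A^{(p)}$ with $\KS(A^{(p)}/H)=0$, then $H=G^{(p)}$ for a $K$-subgroup $G$ of $A$.
\end{lemma}
\begin{proof}
Let $\phi:A^{(p)}\to B$ be the quotient map and $D$ a non-zero derivation of $K$. Define $\iota,\sigma:K\to K[\varepsilon]/(\varepsilon^2)$ by $\iota(x)=x$ and $\sigma(x)=x+\varepsilon Dx$. They agree on $K^p$, so $\iota^*A^{(p)}=\sigma^*A^{(p)}$. The hypothesis gives an isomorphism $\iota^*B\simeq\sigma^*B$ lifting the identity. By the rigidity of homomorphisms, it identifies $\iota^*\phi$ with $\sigma^*\phi$. Hence $\iota^*H=\sigma^*H$.

Choose $\nu$ with $p^\nu H=0$. We have shown that the ideal of $H$ in $\O(A_{p^\nu})\otimes_{K,\Fr}K$ is stable under $1\otimes D$. Take its reduced echelon basis with respect to a basis of $\O(A_{p^\nu})$. The entries are killed by $D$, so they lie in $K^p$. Thus the ideal descends.
\end{proof}

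\begin{lemma}\label{l:desc}
Every $K$-subgroup $N\subset A_p$ contains a $K$-subgroup $G$ with $\delta^+(N)-\delta(G)=\bO_p(\kappa)$.
\end{lemma}
\begin{proof}
Let $G\subset N$ be defined over $K^{\mathrm{perf}}$ but not over $K$, and put $\eta=\delta^+(N)-\delta(G)$. We claim that there is $G_1\subsetneq G$, defined over $K^{\mathrm{perf}}$, with $\delta^+(N)-\delta(G_1)=\bO_p(\eta+\kappa)$. Starting from Lemma \ref{l:max} and applying the claim at most $2e$ times, we reach the desired $K$-subgroup.

Let $n\geq1$ be minimal such that $H=G^{(p^n)}$ is defined over $K$. Put $B=A^{(p^n)}/H$ and $Q=N^{(p^n)}/H$. By Lemma \ref{l:ks}, $\KS(B)\neq0$. Functoriality for $A^{(p^n)}\to B\to(A/N)^{(p^n)}$ gives
$$\KS(B)\in\Lie H^D\otimes\Lie Q\otimes\Omega_K^1.$$
As $K'/K$ is separable, we obtain a non-zero map of bundles on $\X'$,
$$\fl(H^D)^*\longrightarrow\fl(Q)\otimes\Omega^1_{\X'}(S').$$
Therefore
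$$\smax(\fl(H^D))\geq-\smax(\fl(Q))-\deg\Omega^1_{\X'}(S').$$
By the definition of $\eta$, we have $\delta^+(Q)\leq p^n\eta$. Apply Lemma \ref{l:slope} to $Q[\sF]$ over $K'$. It follows that the first Harder--Narasimhan step $W$ of $\fl(H^D)$ has slope at least $-\bO(p^n\eta+\kappa)$.

A semistable bundle whose slope exceeds twice the genus is globally generated. So there is a line bundle $M$ on $\X'$ with $0\leq\deg M=\bO(p^n\eta+\kappa)$ such that $W$ is generated by the images of the maps $M^{-1}\to W$. Let $\mathfrak j$ be the $p$-Lie algebra generated by the generic fibre of $W$. It is spanned by the $p^i$-th powers of the elements of that fibre for $0\leq i<e$, because these spans increase strictly with $i$ until they stabilize.

Since $W$ is canonical, $\mathfrak j$ is stable under $\Gal(K'/K)$. So it comes from a non-zero $K$-subgroup $J\subset H^D[\sF]$. The $p^i$-th power of a map $M^{-1}\to W$ is a map $M^{-p^i}\to\fl(J)$. Hence $\fl(J)$ has a subsheaf of full rank which is a direct sum of bundles $M^{-p^i}$ with $i<e$. Thus $\deg\fl(J)\geq-ep^{e-1}\deg M$, and \eqref{e:yuan} gives
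$$\delta(J)\geq-\bO_p(p^n\eta+\kappa).$$

Write $J=(H/H_1)^D$ with $H_1\subsetneq H$, and write $H_1=G_1^{(p^n)}$. By Lemma \ref{l:par}(a), $\delta(H_1)=\delta(H)+\delta(J)$. So $\delta(G_1)=\delta(G)+p^{-n}\delta(J)$, which proves the claim.
\end{proof}

The passage from $p$ to $p^\nu$ imitates steepest descent for submodular functions. It keeps the error linear in $\nu$.

\begin{lemma}\label{l:greedy}
There is a $K$-subgroup $G\subset A_{p^\nu}$ with $\delta_\nu(A)-\delta(G)=\bO_p(\nu\kappa)$.
\end{lemma}
\begin{proof}
Let $\eta=\bO_p(\kappa)$ be a bound in Lemma \ref{l:desc} for the whole isogeny class. We prove the bound $2\nu\eta$ by induction, the case $\nu=0$ being trivial. Choose a $K$-subgroup $G_1\subset A_p$ with $\delta(G_1)\geq\delta_1(A)-\eta$, and a subgroup $H\subset A_{p^\nu}$ with $\delta(H)=\delta_\nu(A)$. Put
$$G'=[p^{\nu-1}]^{-1}G_1,\qquad H_1=H+G_1,\qquad H_2=H_1\cap G'.$$
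Taking inverse images under $[p^{\nu-1}]$ does not change the quotient variety, so it preserves $\delta$. Thus $\delta(G')=\delta(G_1)$ and $\delta(H_1+G')\leq\delta_1(A)$. By Lemma \ref{l:par}(b),
\begin{align*}
\delta(H_1)&\geq\delta(H)+\delta(G_1)-\delta(H\cap G_1)\geq\delta_\nu(A)-\eta,\\
\delta(H_2)&\geq\delta(H_1)+\delta(G')-\delta(H_1+G')\geq\delta_\nu(A)-2\eta.
\end{align*}
Now $G_1\subset H_2$, and $H_2/G_1$ is killed by $p^{\nu-1}$. Hence
$$\delta(G_1)+\delta_{\nu-1}(A/G_1)\geq\delta_\nu(A)-2\eta.$$
Apply the induction hypothesis to $A/G_1$ and take the inverse image in $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Twisting preserves $\kappa$, and $\delta_\nu(A^{(p^n)})=p^n\delta_\nu(A)$. So for the first assertion we may take $n=0$.

On $K$-subgroups, $\delta$ is bounded above and takes values in $[K':K]^{-1}\Z$. Choose a $K$-subgroup $G\subset A_{p^\nu}$ with $\delta(G)$ maximal, and let $N$ be either $A_{p^\nu}/G$ or $G^D$. A $K$-subgroup of $N$ has the form $H/G$ or $(G/H)^D$, where $H\subset A_{p^\nu}$ is a $K$-subgroup. In both cases the value of $\delta$ on it is $\delta(H)-\delta(G)\leq0$.

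By Lemma \ref{l:desc}, the subgroups $N_i=(p^iN)[p]$ of $N$ therefore satisfy $\delta^+(N_i)=\bO_p(\kappa)$. By \eqref{e:dev} with $f=p$, and Lemma \ref{l:small},
$$\log_q|\Sel(N/K)|\leq\sum_{i=0}^{\nu-1}\log_q|\Sel(N_i/K)|=\bO_p(\nu\kappa).$$
Now \eqref{e:dev2} and \eqref{e:approx} give
$$\log_q|\Sel_{p^\nu}(A/K)|=\log_q|\Sel(G/K)|+\bO_p(\nu\kappa)=\delta(G)+\bO_p(\nu\kappa).$$
By Lemma \ref{l:greedy}, we may replace $\delta(G)$ by $\delta_\nu(A)$.

If $\delta_\nu$ is attained by a $K$-subgroup, then $\delta(G)=\delta_\nu(A)$ and $\delta^+(N_i)=0$. In that case every $\bO_p$ above may be replaced by $\bO$. This happens for $A^{(p^n)}$ when $n$ is large, by Lemma \ref{l:max}. It also happens when $A$ is ordinary and $n\geq\nu$, since $\ker\sV^\nu$ then attains the maximum by the proof of Proposition \ref{p:nef}.
\end{proof}

\subsection{Frobenius and Verschiebung}\label{su:one}
Let $\cC$ be the kernel of Frobenius on $\cA^0$.

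\begin{lemma}\label{l:log}
Suppose $A$ is ordinary and semi-stable, and let $T$ be a finite set of ordinary places. Then
$$\dim_{\F_p}\coh^1(\X\setminus T,\cC)\leq\dim_{\F_q}\coh^0(\X,\Fr^*\Lie\cA\otimes\Omega^1(T)).$$
\end{lemma}
\begin{proof}
On an \'etale neighbourhood of an ordinary place, $\cC\simeq\mu_p^e$. There the image of a class under \eqref{e:am} is an $e$-tuple of logarithmic differentials. So it has at most simple poles along $T$.

Such tuples are fixed by the Cartier operator. Take a shortest $\F_q$-linear relation among them, with one coefficient equal to $1$. Applying the operator and subtracting shows that all coefficients lie in $\F_p$. Hence $\F_p$-independent classes have $\F_q$-independent images.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:one}]
Let $G_\nu\subset A^{(p)}$ be the kernel of $p^\nu\sV$, so that $G_\nu^D\subset A^t$ is the kernel of $\sF p^\nu$. Lemma \ref{l:euler} gives
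\begin{equation}\label{e:gnu}
s(G_\nu)=s(G_\nu^D)+\chi,\qquad s_\nu(A^t)=s_\nu(A).
\end{equation}
We have $A^{(p)}_{p^{\nu+1}}/G_\nu=C_A$ and $G_\nu^D/A^t_{p^\nu}=C_{A^t}$. These groups have no non-zero $K$-points, so \eqref{e:dev2} gives
$$0\leq s_{\nu+1}(A^{(p)})-s(G_\nu)\leq\rho,\qquad0\leq s(G_\nu^D)-s_\nu(A^t)\leq\rho'.$$
Adding these, we get $0\leq\epsilon_\nu\leq\rho+\rho'$.

For $\nu=0$ the second difference equals $\rho'$, so $\epsilon_0\geq\rho'$. Lemma \ref{l:euler} for $C_{A^t}$, compared with \eqref{e:gnu}, shows that $A$ and $A^t$ have the same $\chi$. They therefore have the same $\epsilon_0$, and $\epsilon_0\geq\rho$.

Suppose $A$ is ordinary and semi-stable. By Lemmas \ref{l:par}(c) and \ref{l:slope}, we have $\smax(\Fr^*\Lie\cA)\leq0$. Lemmas \ref{l:cliff} and \ref{l:log} give $\dim_{\F_p}\coh^1(\X,\cC)\leq eg$, whence $\rho\leq eg+\tau$ by Lemma \ref{l:ss}. The dual has the same $\chi$ and $h$, hence the same $\tau$, so $\rho'\leq eg+\tau$. As $h(A^{(p)})=ph(A)$ and $|A^{(p)}_p(K)|\leq p^e$, we obtain \eqref{e:sharp}.

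If $e=1$, then $\Sel(C_A/K)\subset\coh^1(\X\setminus\eth_0,\cC)$ by Lemma \ref{l:ss}. Under the stated inequality, the line bundle in Lemma \ref{l:log} with $T=\eth_0$ has negative degree. So $\rho=\rho'=0$.
\end{proof}

\subsection{The elementary $\mu$-invariants}\label{su:mu}
Let $K_j$ be the $j$th layer of $L/K$, and let $\Gamma_j=\Gal(L/K_j)$. In this subsection the implied constants may depend on everything except $j$. A place that does not split completely in $L$ has $\bO(p^{(d-1)j})$ places of $K_j$ above it.

\begin{lemma}\label{l:control}
For a $K$-subgroup $G\subset A_{p^\nu}$, the $\Lambda$-module $Y=\Sel(G/L)^\vee$ is finitely generated, and the length $\lambda(G)$ of $Y\otimes_\Lambda R$ satisfies
$$\log_p|\Sel(G/K_j)|=\lambda(G)p^{dj}+\bO(p^{(d-1)j}).$$
Moreover, $X$ is finitely generated and $\lambda(A_{p^\nu})=\ell_\nu(X)$.
\end{lemma}
\begin{proof}
The groups $\coh^i(\Gamma_j,G(L))$ have bounded order. By the Hochschild--Serre spectral sequence, $\Sel(G/K_j)\to\Sel(G/L)^{\Gamma_j}$ has bounded kernel, and its cokernel has order at most a constant times
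$$\prod_w|\coh^1(L_w/K_{j,w},A(L_w))[p^\nu]|,$$
where $w$ runs over the places of $K_j$.

The factor is $1$ at places splitting completely. Outside $\Sigma$, it is at most the order of the geometric group of components \cite[I.3.8]{mil}, which is independent of $j$ and is $1$ at good places. Above $\Sigma$, it is bounded by Lemma \ref{l:ord}. So the logarithm of the product is $\bO(p^{(d-1)j})$. The case $j=0$ and Nakayama's lemma show that $Y$ is finitely generated.

Since $p^\nu Y=0$, there are maps in both directions between $Y$ and a sum $\bigoplus\Lambda/(p^{a_i})$, with $\sum a_i=\lambda(G)$, whose cokernels are pseudo-null. These cokernels are filtered by torsion $\Lambda/(p)$-modules. By the Hilbert--Samuel estimate, their $\Gamma_j$-coinvariants have length $\bO(p^{(d-1)j})$. This proves the formula.

Finally, $\Sel(A_{p^\nu}/L)\to\Sel_{p^\infty}(A/L)[p^\nu]$ is surjective with finite kernel, which gives the last assertions.
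\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mu}]
Each place is either unramified in $L$ or semi-stable. So the Lie algebras of the N\'eron models commute with base change to $K_j$, and the numbers $\tau_w$ stay bounded. Hence the invariant $\chi$ of $A/K_j$ equals $\chi_Lp^{dj}+\bO(p^{(d-1)j})$. Apply Theorem \ref{t:one} over $K_j$, divide by $p^{dj}$ and use Lemma \ref{l:control}. This gives the inequalities in (a). In the same way, Theorem \ref{t:main} gives (d), since $\kappa$ and $\delta_\nu$ are unchanged by constant extensions.

Suppose $X$ is torsion. Then $\ell_\nu(X^{(p)})$ is bounded, so $X^{(p)}$ is torsion. By \eqref{e:dev2}, $\lambda$ is monotone under inclusion. The group $G_\nu$ lies between the $p^\nu$-torsion and the $p^{\nu+1}$-torsion of $A^{(p)}$, and the same holds for $G_\nu^D$ in $A^t$. By \eqref{e:gnu}, $\lambda(A^t_{p^\nu})=\ell_\nu(X)$. So for large $\nu$ we have $\lambda(G_\nu)=\mu(X^{(p)})$ and $\lambda(G_\nu^D)=\mu(X)$. Their difference is $\chi_L$, again by \eqref{e:gnu}. This completes (a).

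The equivalence of (i) and (ii) follows from (a) with $\nu=0$. If they hold, then for all $\nu$,
$$\ell_\nu(X)=\ell_{\nu+1}(X^{(p)})-m=\sum_i\min\{\alpha_i-1,\nu\},$$
which is (iii). If $X$ is torsion, (iii) gives $m=\mu(X^{(p)})-\mu(X)=\chi_L$. This proves (b).

For (c), let $\U\subset\X\setminus\Sigma$ be a dense open set. Write $\U_F$ for its normalization in an intermediate field $F$ of $L/K$. Since $\cC$ has no non-zero sections over reduced schemes, the Hochschild--Serre spectral sequence gives
\begin{equation}\label{e:hs}
\coh^1(\U_{F'},\cC)^{\Gal(F'/F)}=\coh^1(\U_F,\cC),\qquad K\subset F\subset F'\subset L.
\end{equation}

Suppose $A$ is ordinary and $F=K_p^{(\infty)}\subset L$. Take $\U$ inside the good ordinary locus, and choose a finite \'etale cover $\U'$ of $\U$ over which $\cC\simeq\mu_p^e$. Then $\coh^1(\U_F,\cC)$ embeds in $\coh^1(\U'_{\bar\F_q},\mu_p)^e$, which is finite by Kummer theory. Now $\Sel(C_A/L)\subset\coh^1(\U_L,\cC)$. By \eqref{e:hs} and Nakayama's lemma, its dual is finitely generated over $\F_p[[\Gal(L/F)]]$. So $\rho_L=0$, and likewise $\rho_L'=0$.

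In the second case of (c), take $\U=\X\setminus(\Sigma\cup\eth_1)$. Lemma \ref{l:log} gives $\coh^1(\U,\cC)=0$. A finite $p$-group acting on a non-zero $\F_p$-vector space has a non-zero fixed vector, so $\coh^1(\U_{K_j},\cC)=0$ by \eqref{e:hs}. By Lemma \ref{l:ss},
$$\log_p|\Sel(C_A/K_j)|\leq\sum_{w\in\U_{K_j}}\tau_w=\bO(p^{(d-1)j}),$$
because the places of $\U$ that split completely in $L$ have $\tau_v=0$. Hence $\rho_L=\rho'_L=0$.
\end{proof}

\subsection{The exceptional towers}\label{su:ex}

\begin{proof}[Proof of Theorem \ref{t:ex}]
Over $k=\F_{q_0}(t)$, let $A$ be the curve
$$y^2+(1-t)xy-ty=x^3-tx^2$$
if $p\neq5$, and the Hesse cubic $x^3+y^3+z^3=txyz$ if $p=5$. It is non-isotrivial and semi-stable, with $\deg\Delta=12$ and four geometric singular fibres. Its $L$-function over every finite constant extension is therefore $1$, so its $p^\infty$-Selmer group over these fields is finite \cite{kt}.

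Take $q_0$ large enough that there is a good ordinary place $u$ of degree one. By Chebotarev's theorem, we can choose a set $T$ of $r+(p-1)\log_pq_0$ other good ordinary places $v$ such that $\cC\simeq\mu_p$ over $\O_v$.

We first construct $K$. Let $M/k$ be an Artin--Schreier extension ramified at every place of $T$, and let $k^{(i)}$ be the constant extension of $k$ of degree $p^i$. Put $V(F)=\Sel_{p^\infty}(A/F)^\vee\otimes\Q$, so that $V(F)\simeq V(F')^{\Gal(F'/F)}$ for finite Galois $F'/F$. The Selmer group over the constant $\Z_p$-extension of $M$ is cotorsion \cite[Theorem 1.7]{ot}. Hence $V(Mk^{(i)})$ and $V(Mk^{(i+1)})$ have the same dimension for some $i$.

The extension $Mk^{(i+1)}/k^{(i)}$ has group $(\Z/p\Z)^2$. Let $K$ be an intermediate field of degree $p$ other than $Mk^{(i)}$ and $k^{(i+1)}$. The subgroup fixing $Mk^{(i)}$ acts trivially on $V(Mk^{(i+1)})$, and together with the subgroup fixing $K$ it generates the whole group. So $V(K)\simeq V(k^{(i)})=0$. Thus $\Sel_{p^\infty}(A/K)$ is finite, while $K/k$ has ramification index $p$ at every place of $T$.

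We next construct $L$. Choose a coordinate with $u=\infty$. By class field theory, the Galois group of the maximal abelian pro-$p$ extension of $k$ unramified outside $u$ is the $p$-completion of $k_u^*/\F_{q_0}^*$. This is a product of copies of $\Z_p$. The Frobenius elements are, up to inversion, the classes of the monic irreducible polynomials. They are independent modulo $p$-th powers, as one sees by taking logarithmic derivatives.

So there is a continuous homomorphism to $\Z_p$ taking the value $0$ on the Frobenius elements of $T$, and the value $1$ on those of the bad places. Let $k_\infty/k$ be the resulting $\Z_p$-extension, with layers $k_j$, and put $L=Kk_\infty$. Then $L/K$ is unramified away from $u$, and $\eth_1=\emptyset$. As the ramified places are good ordinary, the control theorem \cite[Theorem 4]{tan10} says that $\Sel_{p^\infty}(A/K)\to\Sel_{p^\infty}(A/L)^{\Gal(L/K)}$ has finite cokernel. Hence $X$ has finite coinvariants and is torsion.

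It remains to bound $\rho_L$ from below. Let $Z_j\subset\coh^1(k_j,C_A)$ be defined by the Selmer conditions at the places not above $T$. There are $p^j|T|$ places $w$ above $T$. At each of them the valuation identifies $\coh^1(k_{j,w},C_A)/\cK_w(C_A)$ with $\Z/p\Z$. Poitou--Tate duality \cite{ces15} gives the exact sequence
$$0\to\Sel(C_A/k_j)\to Z_j\to(\Z/p\Z)^{p^j|T|}\to\Sel(C_A^D/k_j)^\vee.$$
By Lemma \ref{l:euler}, and since $\tau\geq0$,
$$\log_p|\Sel(C_A^D/k_j)|\leq\log_p|\Sel(C_A/k_j)|+p^j(p-1)\log_pq_0+1.$$
Therefore $\log_p|Z_j|\geq rp^j-1$.

The layer $K_j$ is a separable extension of $k_j$, so restriction to it is injective on $\coh^1(k_j,C_A)$. Above $T$ it multiplies valuations by $p$, so it carries $Z_j$ into $\Sel(C_A/K_j)$. By Lemma \ref{l:control}, $\rho_L\geq r$, and the theorem follows from Theorem \ref{t:mu}(a) and (b).
\end{proof}

\end{document}
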